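\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\fp}{\mathbf F_p}
\newcommand{\Aone}{\mathbf A^1}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Vscr}{\mathscr V}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Strata Hasse invariants and closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
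We give a short proof of the theorem of Goldring and Koskivirta that a power of any $(p,L)$-admissible character is the weight of a Hasse invariant on every stratum closure of $\GZip^\mu$. The group, the cocharacter and the prime are arbitrary. We lift a stratum to an orbit in $G\times\Aone$ and show, by means of one highest weight vector, that the lifted orbit is closed. The proof needs no flag strata, no geometry of Schubert varieties and no Bruhat order. It cites only textbook facts on algebraic groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\renewcommand{\thesubsection}{I.\arabic{subsection}}

Let an algebraic group $E$ act on an affine variety $X$, and let $\psi$ be a character of $E$. This paper concerns two properties that an orbit $E\cdot x$ may have:
\begin{enumerate}[label=(\Alph*)]
\item \label{item-A} \emph{Principal purity}: Inside its closure, the orbit is the non-vanishing locus of a function which transforms by a positive power of $\psi$.
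\item \label{item-B} \emph{Closedness of the lift}: The set $\{(e\cdot x,\psi(e)^{-1}) \mid e\in E\}$ is closed in $X\times\Aone$.
\end{enumerate}
The main theorem of Goldring--Koskivirta \cite{GK}, on which the applications in that paper rest, establishes \ref{item-A} for the orbits of the zip group. We deduce it from \ref{item-B}, which can be checked directly.

\subsection{Group-theoretical Hasse invariants}

\subsubsection{The zip stratification}
Let $G$ be a connected reductive group over $\fp$, where $p$ is any prime, and let $\mu$ be a cocharacter of $G_{\overline{\mathbf F}_p}$ with centralizer $L$. Building on work of Moonen and Wedhorn, Pink--Wedhorn--Ziegler \cite{PWZ1,PWZ2} introduced the stack $\GZip^\mu$ and presented it as a quotient $[E\backslash G]$ by the zip group $E$. When $(G,\mu)$ comes from a Shimura variety of Hodge type, the $E$-orbits $G_w$ define its Ekedahl--Oort strata. A character $\chi$ of $L$ determines a line bundle $\Vscr(\chi)$ on $[E\backslash G]$.

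\subsubsection{Hasse invariants}
Koskivirta--Wedhorn \cite{KW} constructed Hasse invariants for the open orbit. Boxer \cite{Boxer} treated all Ekedahl--Oort strata for PEL Shimura varieties of types A and C. The general result, obtained independently of Boxer's, is \cite[Ths.~I.1.1, 3.2.3]{GK}:

\begin{theorem}[Goldring--Koskivirta; see Th.~\ref{th-main}]\label{th-intro}
Let $\chi\in X^*(L)$ be $(p,L)$-admissible \textnormal{(Def.~\ref{def-adm})}. There is an integer $N\geq1$ such that, for each $E$-orbit $O\subset G$ with reduced closure $\overline O$, some section of $\Vscr(\chi)^N$ over $[E\backslash\overline O]$ has non-vanishing locus $[E\backslash O]$.
\end{theorem}

The proof in \cite{GK} constructs a stack of zip flags and stratifies it by Schubert cells. Finer results of \cite{PWZ1} on minimal and cominimal elements, with a dimension count, relate flag strata to zip strata. Sections on the orbits are taken from \cite{Kos-sections}. Their behavior at the boundary is found from the normality of Schubert varieties and Chevalley's divisor formula, and a power is then descended along a proper map. The sequel \cite{GK-flags} extends this method to partial flags. It also gives a second argument in the Hodge-type case, which relies on the general theorem. The recent works \cite{Gonzales,KLP} build on this framework, and we know of no earlier proof of Th.~\ref{th-intro} outside it.

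\subsubsection{The new proof}
Write $O=E\cdot n$, where $n$ normalizes a rational maximal torus, and let $F$ be the Frobenius twisted by $n$. Choose a weight $\nu$ such that $\psi=\nu-\nu\circ F$ is a positive multiple of $\chi$. We fix no Borel subgroup in advance, so $\nu$ may be regarded as a highest weight; let $v$ be a highest weight vector. The same weight singles out a parabolic subgroup $E'\subset E$, and a variant of Lang's theorem gives
\[
E'\cdot(n,1)=\{(g,t)\in G\times\Aone \mid t\,gn^{-1}v\in U^-v\},
\]
where $U^-$ is a unipotent group. Orbits of unipotent groups on vector spaces are closed, so this set is closed. Since $E/E'$ is complete, $E\cdot(n,1)$ is closed as well. This is \ref{item-B}, and \ref{item-A} follows by a few lines of commutative algebra. The existence of a section on $O$, its extension to $\overline O$ and its vanishing on the boundary are obtained together, and the boundary never has to be described.

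\begin{rmk}[Sources of the ideas]
Up to normalization, the weight $\nu$ and the estimate of Lemma~\ref{lem-positive} come from \cite[Lemma~3.1.3 and proof of Th.~3.2.3]{GK}. A similar equation for a weight occurs in the affineness criterion of Deligne--Lusztig \cite[Th.~9.7]{DL}. Groups like $E'$ define the flag spaces of \cite{GK,GK-flags}, whose properness corresponds to the completeness of $E/E'$. Parabolic subgroups adapted to a stratum go back to Oort's canonical filtration; see \cite{Boxer,Kos-norm}. Property \ref{item-B} is modeled on the stability criterion of geometric invariant theory for reductive groups, as in \cite{King}. The last step of Lemma~\ref{lem-closed} resembles that of \cite[Lemma~3.2.2]{GK}. What we believe to be new is the reduction of Th.~\ref{th-intro} to \ref{item-B}, together with the displayed formula for $E'\cdot(n,1)$.
\end{rmk}

\subsection{Cocharacter data of Hodge type}
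The applications to Shimura varieties in \cite{GK} use the following special case, which is \cite[Cor.~I.2.1]{GK}. We include its proof, but do not revisit the applications themselves.

\begin{corollary}[see Cor.~\ref{cor-hodge}]
If $(G,\mu)$ is of Hodge type, then \textnormal{Th.~\ref{th-intro}} applies to the Hodge character, with no restriction on $p$.
\end{corollary}

\subsection{Outline}
Conventions and the facts we cite are collected in \S N. The implication \ref{item-B}$\Rightarrow$\ref{item-A} is proved in \S\ref{sec-closed}, and the variant of Lang's theorem in \S\ref{sec-zip}. In \S\ref{sec-hasse} we verify \ref{item-B} and deduce the results above.

\section*{Notation}
\renewcommand{\thesubsection}{N.\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{The zip group}\label{sec-not-zip}
Put $k=\overline{\mathbf F}_p$. Varieties and algebraic groups over $k$ are reduced and are identified with their $k$-points. The one exception is the stabilizer in the proof of Lemma~\ref{lem-closed}.

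Let $\varphi\colon G\to G$ be the Frobenius endomorphism; it is bijective on points. Let $P^\pm=U^\pm\rtimes L$ be the opposite parabolic subgroups defined by $\mu$, where $\mu$ has positive weights on $\Lie(U^+)$. Both projections $P^\pm\to L$ are written $\pi$. Thus
\begin{equation}\label{eq-limit}
\pi(y)=\lim_{t\to0}\mu(t)y\mu(t)^{-1}\qquad(y\in P^+).
\end{equation}
The zip group is the closed connected subgroup
\[
E=\{(u\pi(y),\varphi(y)) \mid u\in U^-,\ y\in P^+\}\subset P^-\times\varphi(P^+).
\]
It acts on $G$ by $(a,b)\cdot g=agb^{-1}$. Characters of $L$ are regarded as characters of $E$ through the surjection $E\to L$, $(a,b)\mapsto\pi(a)$. For an $E$-stable subvariety $Z\subset G$, a section of $\Vscr(\chi)^N$ over $[E\backslash Z]$ is a regular function $h$ on $Z$ with $h(e\cdot z)=\chi(e)^Nh(z)$ for all $e\in E$ and $z\in Z$.

For $g\in G$, define the twisted Frobenius $F_g\colon G\to G$ by $F_g(y)=g\varphi(y)g^{-1}$. The action then reads
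\begin{equation}\label{eq-action}
(u\pi(y),\varphi(y))\cdot g=u\,\pi(y)F_g(y)^{-1}\,g .
\end{equation}

\subsection{Root data}
For $c\in G$, the map $g\mapsto cg\varphi(c)^{-1}$ identifies the zip actions of $\mu$ and $c\mu c^{-1}$. As in \cite{GK}, we therefore assume that $\mu$ factors through a maximal torus $T$ defined over $\fp$. Characters of $T$ are written additively. Let $W$ be the Weyl group and $U_\alpha$ the root group of a root $\alpha$. The group $W\rtimes\Gal(k/\fp)$ acts on the root datum through a finite quotient. For $\xi\in X^*(T)$, let $P(\xi)$ be the parabolic subgroup generated by $T$ and the $U_\alpha$ with $\langle\xi,\alpha^\vee\rangle\geq0$.

\subsection{Conditions on characters}
A character of $L$ is orthogonal to the coroots of $L$. The following conditions are those of \cite[\S N.5]{GK}.

\begin{definition}\label{def-adm}
A character $\chi\in X^*(L)$ is
\begin{enumerate}[label=(\alph*)]
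\item \emph{$L$-ample} if $\langle\chi,\alpha^\vee\rangle<0$ for every root $\alpha$ of $U^+$;
\item \emph{orbitally $p$-close} if $|\langle\chi,\sigma\alpha^\vee\rangle|\leq(p-1)|\langle\chi,\alpha^\vee\rangle|$ for all $\sigma\in W\rtimes\Gal(k/\fp)$ and all roots $\alpha$ with $\langle\chi,\alpha^\vee\rangle\neq0$;
\item \emph{$(p,L)$-admissible} if it has both properties.
\end{enumerate}
\end{definition}

In \cite{GK} the roots of $U^+$ are positive, and (a) is imposed only on the simple ones. This is equivalent, as one sees by expanding $\alpha^\vee$ in simple coroots.

\subsection{Facts on algebraic groups}
Besides basic properties of orbits, roots and maximal tori, we use the following.
\begin{enumerate}[label=(F\arabic*)]
\item \label{F-weight} For every $\nu\in X^*(T)$, there is a vector $v\neq0$ of weight $\nu$ in a finite-dimensional representation of $G$ such that the stabilizer of the line $kv$ is $P(\nu)$.

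Indeed, choose a Borel subgroup containing $T$ for which $\nu$ is dominant, and take the simple module of highest weight $\nu$ \cite[\S31]{Humphreys}. Its $\nu$-weight space is a line. The stabilizer of this line contains the Borel subgroup, and it contains a lift of a simple reflection $s$ exactly when $s\nu=\nu$.

\item \label{F-KR} (Kostant--Rosenlicht) The orbits of a unipotent group on an affine variety are closed \cite[Prop.~4.10]{Borel}.

\item \label{F-proper} Let $E'$ be a closed subgroup of an algebraic group $E$ with $E/E'$ complete. If $Z$ is a closed $E'$-stable subset of an $E$-variety $X$, then $E\cdot Z$ is closed. Indeed, it is the projection to $X$ of the closed set $\{(eE',x)\mid e^{-1}\cdot x\in Z\}\subset E/E'\times X$.

\item \label{F-parab} If $R\subset G$ is parabolic, then $P^-\cap R$ contains a maximal torus of $G$, and $\pi(P^-\cap R)$ is parabolic in $L$. If $L\cap R$ contains a maximal torus of $G$, then $\pi(P^-\cap R)=L\cap R$. See \cite[14.13, 14.22]{Borel} and \cite[Prop.~2.1]{DM}. This fact is used only in \S\ref{sec-reps}.
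\end{enumerate}

\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\section{Closed orbits}\label{sec-closed}
In this section only, $E$ is any connected linear algebraic group over $k$, acting on an affine variety $X$.

\subsection{A criterion for principal purity}

\begin{lemma}\label{lem-closed}
Let $x\in X$, $O=E\cdot x$ and $\psi\in X^*(E)$. Suppose that
\[
\Gamma=\{(e\cdot x,\psi(e)^{-1})\mid e\in E\}
\]
is closed in $X\times\Aone$. Then there are $N\geq1$ and a regular function $h$ on $\overline O$, with non-vanishing locus $O$, such that $h(e\cdot z)=\psi(e)^Nh(z)$ for all $e\in E$ and $z\in\overline O$.
\end{lemma}

\begin{proof}
Let $S$ be the scheme-theoretic stabilizer of $x$, so that $O=E/S$. The fiber of $\Gamma$ over $x$ is $\psi(S(k))$. It is closed in $\Aone$, so the subgroup scheme $\psi(S)\subset\Gm$ is not all of $\Gm$. Hence $\psi^m$ is trivial on $S$ for some $m\geq1$, and $f(e\cdot x)=\psi(e)^m$ defines an invertible regular function $f$ on $O$.

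The graph of $1/f$ is the image of $\Gamma$ under the finite map $(z,t)\mapsto(z,t^m)$. Thus the immersion $O\to\overline O\times\Aone$, $z\mapsto(z,1/f(z))$, has closed image and is a closed immersion. So $O$ is affine and
\[
k[O]=A[1/f],\qquad\text{where }A=k[\overline O].
\]
Let $I\subset A$ be the ideal of $\overline O\setminus O$. It has no zero on $O$, so it generates the unit ideal of $A[1/f]$. In particular $f=\sum_{j=0}^{d-1}a_jf^{-j}$ for some $d\geq1$ and $a_j\in I$, that is,
\[
f^d=a_0f^{d-1}+\dots+a_{d-1}.
\]
Therefore $B=A[f]$ is a finite $A$-module, and $f^d\in IB$.

For $0\neq a\in I$, the open set $\{a\neq0\}$ lies in $O$, so $B\subset A[1/a]$. Since $I$ and $B$ are finitely generated over $A$, it follows that $I^sB\subset A$ for some $s$. Then
\[
h:=f^{d(s+1)}\in I^{s+1}B\subset I .
\]
So $h$ is regular on $\overline O$, zero on $\overline O\setminus O$ and invertible on $O$. The transformation rule with $N=md(s+1)$ holds on $O$, and hence on $\overline O$ by density.
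\end{proof}

\section{The zip action}\label{sec-zip}
From now on $E$ is the zip group. We prove a variant of Lang's theorem in \S\ref{sec-lang}, and use it in \S\ref{sec-reps} to find representatives of the orbits.

\subsection{A variant of Lang's theorem}\label{sec-lang}

\begin{lemma}\label{lem-lang}
Let $g\in G$, and let $Y\subset P^+$ be a closed connected subgroup with $\pi(Y)\subset F_g(Y)$. Then $y\mapsto\pi(y)F_g(y)^{-1}$ maps $Y$ onto $F_g(Y)$. In particular, $F_g(Y)g\subset E\cdot g$.
\end{lemma}

\begin{proof}
Let $Y$ act on the irreducible variety $F_g(Y)$ by $y*x=\pi(y)\,x\,F_g(y)^{-1}$. An element $y$ fixes $x$ if and only if
\begin{equation}\label{eq-stab}
\varphi(y)=(xg)^{-1}\pi(y)(xg).
\end{equation}
Embed $G$ in a general linear group over $\fp$, so that $\varphi$ raises matrix entries to the $p$th power. By \eqref{eq-limit}, $\pi(y)$ is the weight zero component of the matrix $y$ for conjugation by $\mu$, so it is linear in the entries $y_{ij}$. Thus \eqref{eq-stab} is a system $y_{ij}^p=\ell_{ij}(y)$ in which the $\ell_{ij}$ are linear forms. Its coordinate ring is spanned by the monomials with all exponents less than $p$, so it has finitely many solutions.

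Every orbit therefore has dimension $\dim Y=\dim F_g(Y)$, and is open in $F_g(Y)$. By irreducibility, the orbit of $1$ is the only one. The last assertion follows from \eqref{eq-action}.
\end{proof}

\subsection{Representatives of the strata}\label{sec-reps}
The strata $G_w$ of \cite{GK} are by definition orbits of elements of $N_G(T)$, and there are no other orbits by \cite[Th.~7.5]{PWZ1}. A reader who grants this may go on to \S\ref{sec-hasse}. To keep the paper self-contained, we prove it by the familiar process of refining a parabolic subgroup until it stabilizes (compare \cite[\S4]{PWZ1}).

\begin{lemma}\label{lem-reps}
There are finitely many $E$-orbits in $G$, and each of them meets $N_G(T)$.
\end{lemma}

\begin{proof}
Let $g\in G$. For a parabolic subgroup $Y$ of $G$ contained in $P^+$, put $\theta(Y)=U^+\pi(P^-\cap F_g(Y))$. This is another such subgroup by \ref{F-parab}, and $\theta$ preserves inclusions. So the chain $P^+\supset\theta(P^+)\supset\cdots$ ends at some $Y=\theta(Y)$.

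Replacing $g$ by $ug$ with $u\in U^-$ conjugates $P^-\cap F_g(Y)$ by $u$, and changes neither $\theta$ nor $E\cdot g$. Every maximal torus of $P^-$ has a $U^-$-conjugate in $L$. We may thus assume that $L\cap F_g(Y)$ contains a maximal torus $T'$ of $G$. Then $Y=U^+(L\cap F_g(Y))$ by \ref{F-parab}. Hence $T'\subset Y$ and $\pi(Y)\subset F_g(Y)$.

The maximal tori $T'$ and $F_g(T')$ of $F_g(Y)$ are conjugate, so $F_{xg}(T')=T'$ for some $x\in F_g(Y)$. By Lemma~\ref{lem-lang}, $xg\in E\cdot g$. Choose $l\in L$ with $lT'l^{-1}=T$. Then $n=lxg\varphi(l)^{-1}$ lies in $E\cdot g$ and satisfies $F_n(T)=T$. As $\varphi(T)=T$, this means $n\in N_G(T)$. Finally, Lemma~\ref{lem-lang} applied to $n$ and $T$ gives $Tn\subset E\cdot n$, so there are at most $|W|$ orbits.
\end{proof}

\section{Hasse invariants}\label{sec-hasse}
We attach two weights to an orbit in \S\ref{sec-weights} and prove the main theorem in \S\ref{sec-main}. The Hodge character is treated in \S\ref{sec-hodge}.

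\subsection{Two weights}\label{sec-weights}
Fix $\chi\in X^*(L)$ and $n\in N_G(T)$, and write $F=F_n$. Then $F(T)=T$. There is an element $\tau\in W\rtimes\Gal(k/\fp)$ such that, for all $\xi\in X^*(T)$ and all roots $\alpha$,
\[
\xi\circ F=p\,\tau\xi\qquad\text{and}\qquad F(U_{\tau\alpha})=U_\alpha .
\]
Explicitly, $\tau=\sigma w^{-1}$, where $w$ is the class of $n$ and $\sigma$ is the inverse of $x\mapsto x^p$. Choose $r\geq1$ such that $\tau^r$ acts trivially on $X^*(T)$, and put
\[
\nu=-\sum_{i=0}^{r-1}p^i\tau^i\chi,\qquad
\lambda=\nu\circ F=-\sum_{i=1}^{r}p^i\tau^i\chi,\qquad
\psi=(p^r-1)\chi .
\]
The difference of the two sums telescopes, and $\langle\lambda,\tau\alpha^\vee\rangle=p\langle\nu,\alpha^\vee\rangle$ for every root $\alpha$. Hence
\begin{equation}\label{eq-weights}
\nu-\lambda=\psi\qquad\text{and}\qquad F(P(\lambda))=P(\nu).
\end{equation}
The hypothesis on $\chi$ enters only through the next lemma.

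\begin{lemma}\label{lem-positive}
If $\chi$ is $(p,L)$-admissible, then
\begin{equation}\label{eq-positive}
\langle\lambda,\alpha^\vee\rangle>0\quad\text{for every root $\alpha$ of $U^+$.}
\end{equation}
\end{lemma}

\begin{proof}
The number $c=-\langle\chi,\alpha^\vee\rangle$ is positive because $\chi$ is $L$-ample. Since $\chi$ is orbitally $p$-close,
\[
\langle\lambda,\alpha^\vee\rangle
=p^rc-\sum_{i=1}^{r-1}p^i\langle\chi,\tau^{-i}\alpha^\vee\rangle
\geq p^rc-(p-1)c\sum_{i=1}^{r-1}p^i=pc. \qedhere
\]
\end{proof}

\subsection{Group-theoretical Hasse invariants}\label{sec-main}
Let $E$ act on $G\times\Aone$ by $e\cdot(g,t)=(e\cdot g,\psi(e)^{-1}t)$.

\begin{proposition}\label{prop-closed}
If \eqref{eq-positive} holds, then $E\cdot(n,1)$ is closed in $G\times\Aone$.
\end{proposition}

\begin{proof}
By \eqref{eq-positive}, we have $P(\lambda)=U^+H\subset P^+$, where $H$ is the parabolic subgroup of $L$ generated by $T$ and the $U_\alpha\subset L$ with $\langle\lambda,\alpha^\vee\rangle\geq0$. The preimage of $H$ under $E\to L$ is
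\[
E'=\{(u\pi(y),\varphi(y))\mid u\in U^-,\ y\in P(\lambda)\},
\]
and $E/E'\simeq L/H$ is complete. By \ref{F-proper}, it suffices to show that $E'\cdot(n,1)$ is closed.

Since $\nu-\lambda=\psi$ is orthogonal to the coroots of $L$, we have $H\subset P(\nu)$. By \eqref{eq-weights}, this says that $\pi(P(\lambda))\subset F(P(\lambda))$. Lemma~\ref{lem-lang} now shows that
\[
\delta\colon P(\lambda)\to P(\nu),\qquad\delta(y)=\pi(y)F(y)^{-1},
\]
is surjective.

Choose $v$ as in \ref{F-weight}, and extend $\nu$ to a character of $P(\nu)$ by $xv=\nu(x)v$. The characters $y\mapsto\nu(\pi(y))\nu(F(y))^{-1}$ and $y\mapsto\psi(\pi(y))$ of $P(\lambda)$ agree on $T$ by \eqref{eq-weights}, and both are trivial on root groups. Hence $\nu(\delta(y))=\psi(\pi(y))$. Together with \eqref{eq-action}, this gives
\[
(u\pi(y),\varphi(y))\cdot(n,1)=\bigl(u\,\delta(y)\,n,\ \nu(\delta(y))^{-1}\bigr)
\qquad(u\in U^-,\ y\in P(\lambda)).
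\]
As $\delta$ is surjective, we obtain
\begin{equation}\label{eq-orbit}
\begin{aligned}
E'\cdot(n,1)&=\{(uxn,\nu(x)^{-1})\mid u\in U^-,\ x\in P(\nu)\}\\
&=\{(g,t)\in G\times\Aone\mid t\,gn^{-1}v\in U^-v\}.
\end{aligned}
\end{equation}
In the second equality, the inclusion $\subset$ is clear. Conversely, suppose $t\,gn^{-1}v=uv$ with $u\in U^-$. Then $t\neq0$, and $x=u^{-1}gn^{-1}$ satisfies $xv=t^{-1}v$. So $x\in P(\nu)$ by \ref{F-weight}, and $(g,t)=(uxn,\nu(x)^{-1})$.

By \ref{F-KR}, $U^-v$ is closed in the representation space. The set \eqref{eq-orbit} is its preimage under the morphism $(g,t)\mapsto t\,gn^{-1}v$, and is therefore closed.
\end{proof}

In view of the description of sections in \S\ref{sec-not-zip}, the following is Th.~\ref{th-intro}.

\begin{theorem}\label{th-main}
Let $\chi\in X^*(L)$ be $(p,L)$-admissible. There is an integer $N\geq1$ with the following property. For each $E$-orbit $O\subset G$, there is a regular function $h_O$ on $\overline O$, with non-vanishing locus $O$, such that $h_O(e\cdot z)=\chi(e)^Nh_O(z)$ for all $e\in E$ and $z\in\overline O$.
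\end{theorem}

\begin{proof}
By Lemma~\ref{lem-reps}, $O=E\cdot n$ for some $n\in N_G(T)$. By Lemma~\ref{lem-positive} and Prop.~\ref{prop-closed}, Lemma~\ref{lem-closed} applies to $n$ and $\psi=(p^r-1)\chi$. It gives the required function, with an exponent that depends on $O$. There are finitely many orbits, so taking powers yields a common exponent.
\end{proof}

\begin{rmk}[Uniqueness]
A function of given weight on $O$ or $\overline O$ is determined by its value at $n$. So $h_O$ is unique up to a scalar. Likewise, if $f$ is a nonzero function on $O$ of weight $M\chi$ with $M\geq1$, then $f^N$ is proportional to $h_O^M$. Thus $f^N$ extends to $\overline O$ with non-vanishing locus $O$, which is the formulation of \cite[Th.~3.2.3]{GK}.
\end{rmk}

\begin{rmk}[The open stratum]
Suppose that $P^-$ contains a Borel subgroup $B\supset T$ defined over $\fp$. Then the open orbit is $E\cdot1$ \cite[\S3.2]{KW}. For $n=1$, the element $\tau$ permutes the roots of $B$, so no power of $\tau$ takes a root of $U^+$ to a root of $U^-$. If $\chi$ is $L$-ample, then all the numbers $\langle\chi,\tau^{-i}\alpha^\vee\rangle$ in the proof of Lemma~\ref{lem-positive} are $\leq0$, and \eqref{eq-positive} holds without orbital $p$-closeness. This recovers the existence theorem of \cite{KW}, though not the explicit exponent found there.
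\end{rmk}

\begin{rmk}[The case of $GL(2)$]
Take $\mu(t)=\diag(1,t)$ and $\chi=(1,0)$. For $n=1$ we get $\nu=(-1,0)$. The function $uxn\mapsto\nu(x)$ is then $g_{22}/\det g$, the classical Hasse invariant of weight $(p-1)\chi$. For the nontrivial permutation matrix $n$ we get $\nu=(-1,-p)$. The function is then $g_{12}^{-1}g_{21}^{-p}$, of weight $(p^2-1)\chi$, on the supersingular orbit $\{g_{22}=0\}$.
\end{rmk}

\subsection{The Hodge character}\label{sec-hodge}
Suppose that $G$ is a closed $\fp$-subgroup of $GL(V)$ and that $\mu$ acts on $V_k$ with weights $0$ and $1$. Let $V_1$ be the weight $1$ subspace, and define $\eta\in X^*(L)$ by $\eta(l)=\det(l|V_1)^{-1}$. Cocharacter data of Hodge type are of this form, and $\eta$ is then the Hodge character \cite[Def.~1.3.1]{GK}.

\begin{corollary}\label{cor-hodge}
For every prime $p$, the character $\eta$ is $(p,L)$-admissible. Hence \textnormal{Th.~\ref{th-main}} applies to it.
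\end{corollary}

\begin{proof}
On $X_*(T)$ put $b(x,y)=\sum_\xi\langle\xi,x\rangle\langle\xi,y\rangle$, where $\xi$ runs over the weights of $V_k$ with multiplicity. This form is positive definite and invariant under $W\rtimes\Gal(k/\fp)$. Invariance under the reflection $s_\alpha$ gives
\[
\langle\eta,\alpha^\vee\rangle=-b(\mu,\alpha^\vee)=-\tfrac12\langle\alpha,\mu\rangle\,b(\alpha^\vee,\alpha^\vee).
\]
So $\eta$ is $L$-ample. Since $\Lie(G)\subset\End(V)$, we have $\langle\alpha,\mu\rangle\in\{0,\pm1\}$. Thus $|\langle\eta,\alpha^\vee\rangle|$ takes at most one nonzero value on each orbit of $W\rtimes\Gal(k/\fp)$, and $\eta$ is orbitally $p$-close.
\end{proof}

\begin{rmk}
The property just proved is called quasi-constancy in \cite{GK}. For Shimura data it is due to Goldring--Koskivirta \cite[Th.~1.4.4]{GK-qc}. The approach through an invariant form is that of Goldring \cite{Goldring}.
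\end{rmk}

\end{document}
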